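\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

\title{Uniqueness in the Even Capillary $L_p$ Minkowski Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq2$ and $\theta\in(0,\pi)$. We determine the exponents $p$ for which even solutions of the capillary $L_p$ Minkowski problem with contact angle $\theta$ are unique for all data. They are $p\geq0$ if $\theta\leq\pi/2$, and $p\geq1$ if $\theta>\pi/2$. For every smaller $p$, uniqueness fails already among smooth rotationally symmetric solutions. For acute angles, we also solve the even capillary logarithmic Minkowski problem for arbitrary measures: a solution exists exactly under a strict concentration condition on vertical subspaces, and it is always unique.
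\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

The $L_p$ Minkowski problem of Lutwak \cite{L93} asks for a convex body whose Gauss curvature, weighted by a power of the support function, is a given function of the normal. Its capillary version concerns convex hypersurfaces in $\overline{\R^{n+1}_+}$ that meet the hyperplane $\{x_{n+1}=0\}$ at a constant angle $\theta\in(0,\pi)$. The normals of such a hypersurface fill the cap
\[
\bS_\theta=\{\omega\in\bS^n:\omega_{n+1}\geq\cos\theta\},
\]
and for a smooth positive function $f$ on $\bS_\theta$ the problem reads
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\det(\nabla^2h+hI)&=fh^{p-1} &&\text{in }\bS_\theta,\\
\nabla_\mu h&=\cot\theta\,h &&\text{on }\partial\bS_\theta.
\end{aligned}\right.
\end{equation}
Here $\mu$ is the outer unit conormal. By a \emph{solution} we mean a smooth function $h>0$ with $\nabla^2h+hI>0$. A function, measure or set is called \emph{even} if it is invariant under $(x',x_{n+1})\mapsto(-x',x_{n+1})$.

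For acute angles, much is known about existence. Mei, Wang and Weng treated $p=1$ in \cite{MWW25a} and $p>1$ in \cite{MWW25b}, with even data when $1<p<n+1$. Even solutions for $-n-1<p<1$ were found by Hu and Ivaki \cite{HI25}, and by Hu, Hu and Ivaki \cite{HHI25} through a Gauss curvature flow. Hu, Hu and Yang \cite{HHY26} extended the flow to the $L_p$ dual problem. For $p<1$ these solutions arise as subsequential limits, and the constructions leave their uniqueness open.

For closed hypersurfaces, uniqueness for $p\geq1$ follows from Minkowski's inequality \cite{L93}. Among origin-symmetric bodies, uniqueness for $0\leq p<1$ is tied to the logarithmic Brunn--Minkowski conjecture of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ12}, who proved the planar case. Kolesnikov and Milman \cite{KM22} and Chen, Huang, Li and Liu \cite{CHLL20} treated $p$ close to $1$. The conjecture was recently proved in \cite{OAI26}, and its equality cases were found by Liu, Sun and Xiong \cite{LSX26}. For $p<0$ uniqueness fails; see \cite{CW06,LLL22,M24}.

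We settle the uniqueness question for even solutions of \eqref{eq:main}, for every exponent and every contact angle. The threshold jumps at the right angle. Put
\[
p_\theta=0\quad\text{if }\theta\in(0,\tfrac\pi2],\qquad p_\theta=1\quad\text{if }\theta\in(\tfrac\pi2,\pi).
\]

\begin{thm}\label{thm:main}
Let $n\geq2$, $\theta\in(0,\pi)$ and $p\in\R$.
\begin{enumerate}
\item[(i)] If $p\geq p_\theta$, then for every smooth positive even $f$ the problem \eqref{eq:main} has at most one even solution (up to dilation if $p=n+1$).
\item[(ii)] If $p<p_\theta$, then there is a smooth positive rotationally symmetric $f$ for which \eqref{eq:main} has two distinct rotationally symmetric solutions.
\end{enumerate}
\end{thm}

The case $p\geq1$ of (i) follows from Lutwak's argument and is included for completeness.

For acute angles, no smoothness is needed. Write $|K|$, $h_K$ and $S_K$ for the volume, support function and surface area measure of a convex body $K$. For $\theta\leq\pi/2$, let $\cK_\theta$ be the class of even convex bodies with
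\begin{equation}\label{eq:class}
K=\{x:x_{n+1}\geq0,\ x\cdot\omega\leq h_K(\omega)\text{ for all }\omega\in\bS_\theta\}.
\end{equation}
It contains the bodies bounded by even strictly convex capillary hypersurfaces. On $\bS_\theta$ define
\[
dV_K=h_K\,dS_K,\qquad \bar V_K=\frac{V_K}{(n+1)|K|}.
\]
Then $\bar V_K$ is a probability measure, and the weak form of \eqref{eq:main} prescribes $h_K^{-p}V_K$.

\begin{thm}\label{thm:ineq}
Let $n\geq2$ and $\theta\in(0,\frac\pi2)$. For $K,L\in\cK_\theta$,
\begin{equation}\label{eq:logM}
\int_{\bS_\theta}\log\frac{h_L}{h_K}\,d\bar V_K\geq\frac1{n+1}\log\frac{|L|}{|K|},
\end{equation}
with equality if and only if $L$ is a dilate of $K$. For every $p\geq0$, the measure $h_K^{-p}V_K$ determines $K\in\cK_\theta$ (up to dilation if $p=n+1$).
\end{thm}

\begin{thm}\label{thm:measure}
Let $n\geq2$ and $\theta\in(0,\frac\pi2)$, and let $\sigma$ be a nonzero finite even Borel measure on $\bS_\theta$. There is $K\in\cK_\theta$ with $V_K=\sigma$ if and only if
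\begin{equation}\label{eq:scc}
\sigma(W\cap\bS_\theta)<\frac{\dim W}{n+1}\,\sigma(\bS_\theta)
\end{equation}
for every proper linear subspace $W\subset\R^{n+1}$ containing the vertical axis. In that case $K$ is unique.
\end{thm}

Thus the direct sums that obstruct uniqueness in the closed logarithmic problem have no counterpart at acute angles. Theorem~\ref{thm:main} also identifies the limit of the flow of \cite{HHI25}; see Corollary~\ref{cor:flow}.

The positive results for $0\leq p<1$ rest on the inequality of \cite{OAI26}, applied to the body obtained by reflection in the supporting hyperplane, as in \cite[Lemma~4.1]{HHY26}. For smooth solutions with $p=0$ we add a strict spectral gap, which comes from a third variation and the maximum principle. The equality cases of \cite{LSX26} are used only in Theorems~\ref{thm:ineq} and~\ref{thm:measure}. For non-uniqueness we estimate the first eigenvalue of the linearized problem near cones and truncated cones, and then apply a shooting argument. At an obtuse angle a truncated cone may stand on an arbitrarily small base, and this causes the jump of $p_\theta$.

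Section~\ref{Sec2} contains notation and the results that we quote. We prove Theorem~\ref{thm:main}(i) in Section~\ref{Sec3}, Theorems~\ref{thm:ineq} and~\ref{thm:measure} in Section~\ref{Sec4}, and Theorem~\ref{thm:main}(ii) in Section~\ref{Sec5}.

\section{Preliminaries}\label{Sec2}

We write $N=n+1$, $E=(0,\dots,0,1)$ and $\cR(x',x_{n+1})=(x',-x_{n+1})$. Subscripts denote covariant derivatives in an orthonormal frame on $\bS^n$, and repeated indices are summed. Standard facts on convex bodies can be found in \cite{S14}. We use two of them repeatedly. The outer normal is unique at almost every boundary point. A convex body is the intersection of its supporting half-spaces with normals in the support of its surface area measure.

Put $b[h]=\nabla^2h+hI$ and $(b^{ij})=b[h]^{-1}$. Let $\cH_\theta$ be the set of smooth positive functions on $\bS_\theta$ with $b[h]>0$ and $h_\mu=\cot\theta\,h$ on $\partial\bS_\theta$. By \cite[Proposition~2.6]{MWWX25}, each $h\in\cH_\theta$ is the restriction to $\bS_\theta$ of the support function of a convex body $K_h\subset\overline{\R^{n+1}_+}$. Its boundary consists of the capillary hypersurface $\{\nabla h+h\omega:\omega\in\bS_\theta\}$ and a flat side in $\{x_{n+1}=0\}$. The flat side has support number $0$. Hence, for every $\theta\in(0,\pi)$, the measure
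\[
dV_h=h\det b[h]\,d\omega
\]
has total mass $N|K_h|$. We put $\bar V_h=V_h/(N|K_h|)$. If $\theta\leq\pi/2$ and $h$ is even, then $K_h\in\cK_\theta$ and $V_h=V_{K_h}$.

For a smooth function $u$, set
\[
U_{ij}=hu_{ij}+h_iu_j+h_ju_i,\qquad \Delta_hu=b^{ij}U_{ij}.
\]
The product rule gives
\begin{equation}\label{eq:product}
b[hu]=u\,b[h]+U,\qquad b[hu^2]=u^2b[h]+2uU+2h\,\nabla u\otimes\nabla u.
\end{equation}
The cofactor matrix of $b[h]$ is divergence free. Tangential differentiation of the boundary condition shows that $\mu$ is an eigenvector of $b[h]$ along $\partial\bS_\theta$. Therefore
\begin{equation}\label{eq:parts}
\int_{\bS_\theta}v\,\Delta_hu\,dV_h=-\int_{\bS_\theta}h\,b^{ij}u_iv_j\,dV_h\qquad\text{if }u_\mu=0\text{ on }\partial\bS_\theta.
\end{equation}

For smooth bodies and acute angles, the following reflection appears in \cite[Lemma~4.1]{HHY26}.

\begin{lemma}\label{lem:double}
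Let $\theta\leq\pi/2$ and $K\in\cK_\theta$. Then $\widetilde K=K\cup\cR K$ is an origin-symmetric convex body, and
\[
|\widetilde K|=2|K|,\qquad h_{\widetilde K}=h_K\ \text{ on }\bS_\theta,\qquad h_{\widetilde K}S_{\widetilde K}=V_K+\cR_\#V_K.
\]
\end{lemma}

\begin{proof}
If $x_{n+1}\geq0$ and $\omega\in\bS_\theta$, then $\cR x\cdot\omega\leq x\cdot\omega$. With \eqref{eq:class}, this gives
\[
\widetilde K=\{x:x\cdot\omega\leq h_K(\omega)\text{ and }\cR x\cdot\omega\leq h_K(\omega)\text{ for all }\omega\in\bS_\theta\}.
\]
So $\widetilde K$ is convex and $h_{\widetilde K}=h_K$ on $\bS_\theta$. It is even and $\cR$-invariant, hence origin-symmetric. At a point of $\partial K$ with $x_{n+1}>0$, one of the constraints $x\cdot\omega\leq h_K(\omega)$ is active, so the point has an outer normal in $\bS_\theta$. The set $\partial\widetilde K\cap\{x_{n+1}=0\}$ has zero area. The last identity follows.
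\end{proof}

We say that a measure on $\bS^n$ \emph{splits} if it is concentrated on $W\cup W'$, where $\R^N=W\oplus W'$ and both subspaces are nonzero. We quote the following results.

\begin{thm}\label{thm:quoted}
Let $P,Q\subset\R^N$ be origin-symmetric convex bodies. For $0<t<1$ let
\[
M_t=\{x:x\cdot\omega\leq h_P(\omega)^{1-t}h_Q(\omega)^t\text{ for all }\omega\in\bS^n\}.
\]
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem~1.1]{OAI26}.)} One has $|M_t|\geq|P|^{1-t}|Q|^t$. By \cite[Lemma~3.2]{BLYZ12}, it follows that
\begin{equation}\label{eq:closed}
\frac1{|P|}\int_{\bS^n}\log\frac{h_Q}{h_P}\,h_P\,dS_P\geq\log\frac{|Q|}{|P|}.
\end{equation}
\item[(b)] \textup{(\cite[Theorem~1.1]{LSX26}.)} If $|M_t|=|P|^{1-t}|Q|^t$, then there are a decomposition $\R^N=F_1\oplus\dots\oplus F_m$ into $m\geq1$ nonzero subspaces, compact convex sets $P_i\subset F_i$ and numbers $a_i>0$ such that $P=\sum_iP_i$ and $Q=\sum_ia_iP_i$.
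\item[(c)] \textup{(\cite[Theorem~1.1]{BLYZ13}.)} A nonzero finite origin-symmetric Borel measure $\nu$ on $\bS^n$ equals $h_PS_P$ for some origin-symmetric convex body $P$ if and only if the following holds. Every nonzero proper subspace $W$ satisfies $\nu(W\cap\bS^n)\leq\frac{\dim W}{N}\nu(\bS^n)$, and in case of equality $\nu$ is concentrated on $W\cup W'$ for some complement $W'$ of $W$.
\end{enumerate}
\end{thm}

By Lemma~\ref{lem:double}, inequality \eqref{eq:closed} for $P=\widetilde K$ and $Q=\widetilde L$ is exactly \eqref{eq:logM}. Thus \eqref{eq:logM} holds on $\cK_\theta$ for every $\theta\leq\pi/2$.

\section{Spectral Gap and Uniqueness}\label{Sec3}

Let $\cX$ be the space of smooth even functions on $\bS_\theta$ with $u_\mu=0$ on $\partial\bS_\theta$. Fix an even $h\in\cH_\theta$. For $u\in\cX$, write $\bar u=\int u\,d\bar V_h$ and
\[
\cQ_h(u)=\int_{\bS_\theta}\bigl(h\,b^{ij}u_iu_j-N(u-\bar u)^2\bigr)\,d\bar V_h.
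\]
For small $|t|$ we have $he^{tu}\in\cH_\theta$. By \eqref{eq:product}, the derivative of $dV_{he^{tu}}$ at $t=0$ is $(\Delta_hu+Nu)\,dV_h$. Together with \eqref{eq:parts}, this gives, at $t=0$,
\begin{equation}\label{eq:var}
\frac d{dt}\log|K_{he^{tu}}|=N\bar u,\qquad
\frac d{dt}\,d\bar V_{he^{tu}}=\bigl(\Delta_hu+N(u-\bar u)\bigr)\,d\bar V_h,
\end{equation}
and consequently
\begin{equation}\label{eq:second}
\frac{d^2}{dt^2}\log|K_{he^{tu}}|=N\frac d{dt}\int_{\bS_\theta}u\,d\bar V_{he^{tu}}=-N\cQ_h(u).
\end{equation}
The inequality $\cQ_h\geq0$ is the capillary form of the local logarithmic Brunn--Minkowski inequality studied in \cite{KM22}. We show that it is strict.

\begin{prop}\label{prop:gap}
Let $\theta\leq\pi/2$ and let $h\in\cH_\theta$ be even. Then $\cQ_h(u)>0$ for every nonconstant $u\in\cX$.
\end{prop}

\begin{proof}
By \eqref{eq:logM} and \eqref{eq:var}, the function $t\mapsto\log|K_{he^{tu}}|$ lies below its tangent line at $0$. Hence \eqref{eq:second} gives $\cQ_h\geq0$ on $\cX$, for every even $h\in\cH_\theta$.

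Suppose that $\cQ_h(u)=0$. We may assume $\bar u=0$. Then $u$ lies in the kernel of the nonnegative form $\cQ_h$. Since $\cX$ contains all even smooth functions supported in the interior, \eqref{eq:parts} yields
\begin{equation}\label{eq:eigen}
\Delta_hu=-Nu.
\end{equation}

For $w\in\cX$ and $(s,t)$ near $0$, put $F(s,t)=\log|K_{he^{sw+tu}}|$. By the first step, applied to $he^{sw}$, we have $F_{tt}(s,0)\leq0=F_{tt}(0,0)$. Thus $F_{stt}(0,0)=0$. Let $\varrho_t$ be the density of $\bar V_{he^{tu}}$. By \eqref{eq:var}, $F_s(0,t)=N\int w\varrho_t\,d\omega$. As $w$ is arbitrary, $\partial_t^2\varrho_t=0$ at $t=0$. Also $\partial_t\varrho_t=0$ at $t=0$, by \eqref{eq:var} and \eqref{eq:eigen}. Now
\[
\log\varrho_t=\log h+tu+\log\det b[he^{tu}]-\log N-F(0,t),
\]
and $F_{tt}(0,0)=0$. Hence, by \eqref{eq:product},
\begin{align*}
0=\partial_t^2\big|_{t=0}\log\det b[he^{tu}]
&=b^{ij}b[hu^2]_{ij}-b^{ik}b^{jl}b[hu]_{ij}b[hu]_{kl}\\
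&=2h\,b^{ij}u_iu_j-b^{ik}b^{jl}U_{ij}U_{kl}
\end{align*}
on the closed cap.

At a maximum point of $u$ we have $\nabla u=0$. This holds also at a boundary maximum, because $u_\mu=0$. The last identity then gives $U=0$ at that point, so $\max u=0$ by \eqref{eq:eigen}. Since $\bar u=0$, we conclude that $u\equiv0$.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $\theta\leq\pi/2$, $p>0$ and $K,L\in\cK_\theta$. If $h_K^{-p}V_K=h_L^{-p}V_L$, then $L=cK$ with $c^{N-p}=1$.
\end{lemma}

\begin{proof}
The hypothesis gives
\begin{equation}\label{eq:moment}
\int_{\bS_\theta}\Bigl(\frac{h_L}{h_K}\Bigr)^pd\bar V_K=\frac{|L|}{|K|}.
\end{equation}
By Jensen's inequality and \eqref{eq:logM},
\[
\frac1p\log\frac{|L|}{|K|}\geq\int_{\bS_\theta}\log\frac{h_L}{h_K}\,d\bar V_K\geq\frac1N\log\frac{|L|}{|K|}.
\]
Exchanging $K$ and $L$ shows that the two outer terms are equal. So Jensen's inequality is an equality, and $h_L=ch_K$ on the common support of $V_K$ and $V_L$. By Lemma~\ref{lem:double}, $h_{\widetilde L}=ch_{\widetilde K}$ on the common support of $S_{\widetilde K}$ and $S_{\widetilde L}$. Hence $L=cK$, and \eqref{eq:moment} gives $c^p=c^N$.
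\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $h_0,h_1$ be even solutions, and put $K=K_{h_0}$ and $L=K_{h_1}$. If $\theta\leq\pi/2$ and $p>0$, Lemma~\ref{lem:positive} applies.

Let $\theta\leq\pi/2$ and $p=0$. Then $V_{h_0}=V_{h_1}$, so $|K|=|L|$. The function $v=\log(h_1/h_0)$ belongs to $\cX$. For small $t>0$ put $k_t=h_0e^{tv}\in\cH_\theta$. Adding \eqref{eq:logM} for the pairs $(K_{k_t},L)$ and $(L,K_{k_t})$, we obtain
\[
(1-t)\int_{\bS_\theta}v\,d(\bar V_{k_t}-\bar V_{h_0})\geq0.
\]
Divide by $t$ and let $t\to0$. By \eqref{eq:second}, $\cQ_{h_0}(v)\leq0$. Proposition~\ref{prop:gap} shows that $v$ is constant, and $|K|=|L|$ gives $v=0$.

Finally, let $\theta>\pi/2$ and $p\geq1$. Identity \eqref{eq:moment} holds with $\bar V_{h_0}$ in place of $\bar V_K$. Since $h_L(-E)=0$, the flat side does not contribute to the mixed volume $V_1(K,L)=\frac1N\int_{\bS^n}h_L\,dS_K$. The inequalities of Jensen and Minkowski give
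\[
\Bigl(\frac{|L|}{|K|}\Bigr)^{1/p}\geq\int_{\bS_\theta}\frac{h_1}{h_0}\,d\bar V_{h_0}=\frac{V_1(K,L)}{|K|}\geq\Bigl(\frac{|L|}{|K|}\Bigr)^{1/N}.
\]
Exchanging $K$ and $L$ shows that equality holds throughout, so $L=cK+a$. Both bodies are even and have their lowest points on $\{x_{n+1}=0\}$. Hence $a=0$, and $c^p=c^N$ by \eqref{eq:moment}.
\end{proof}

\begin{cor}\label{cor:flow}
Let $\theta\in(0,\frac\pi2)$, $0\leq p<1$, and let $f$ be smooth, positive and even. Then \eqref{eq:main} has exactly one even solution $h_*$. For every even initial function in $\cH_\theta$, the flow
\[
\partial_\tau h=h-\eta\,\frac{fh^p}{\det b[h]},\qquad h_\mu=\cot\theta\,h,\qquad \eta=\frac{N|K_h|}{\int_{\bS_\theta}fh^p\,d\omega},
\]
converges smoothly, as $\tau\to\infty$, to the dilate of $h_*$ with the initial volume.
\end{cor}

\begin{proof}
We use the following facts from \cite[Sections~3--5]{HHY26} with $q=n+1$; see also \cite{HHI25}. The flow exists for all time, stays even and preserves $|K_h|$. For $\tau\geq1$, both $h$ and $b[h]$ have uniform positive lower bounds, and $h$ is bounded in every $C^k$. Moreover, $\int_0^\infty\|\partial_\tau h\|_{L^2}^2\,d\tau<\infty$.

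By the equation, $\partial_\tau^2h$ is bounded for $\tau\geq1$, so $\partial_\tau h\to0$. Every subsequential limit therefore solves \eqref{eq:main} with a constant multiple of $f$, and a dilate of it solves \eqref{eq:main}. By Theorem~\ref{thm:main}(i), all these limits are dilates of one function $h_*$. They enclose the same volume, so they coincide.
\end{proof}

\section{The Logarithmic Problem for Measures}\label{Sec4}

In this section $\theta<\pi/2$, so $\bS_\theta$ and $\cR\bS_\theta$ do not meet the equator $E^\perp\cap\bS^n$.

\begin{lemma}\label{lem:nosplit}
Let $\nu$ be an $\cR$-invariant measure on $\bS^n$, $n\geq2$, whose support spans $\R^N$ and does not meet $E^\perp$. Then $\nu$ does not split.
\end{lemma}

\begin{proof}
Suppose that $\operatorname{supp}\nu\subset W\cup W'$, with $\R^N=W\oplus W'$ and $W,W'\neq\{0\}$. We may assume $E\notin W'$. Write $E=w+w'$ with $w\in W$ and $w'\in W'$.

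Let $\omega\in W'\cap\operatorname{supp}\nu$. The point $\cR\omega=\omega-2\omega_{n+1}E$ lies in $\operatorname{supp}\nu$. It does not lie in $W'$, because $\omega_{n+1}\neq0$. So it lies in $W$, and therefore $\omega=2\omega_{n+1}w'$. Such vectors $\omega$ span $W'$. Hence $\dim W'=1$ and $w'\neq0$. In particular $E\notin W$, and the same argument gives $\dim W=1$. This contradicts $N\geq3$.
\end{proof}

\begin{lemma}\label{lem:equality}
Let $P,Q$ be origin-symmetric convex bodies, and assume that $S_P$ does not split. If equality holds in \eqref{eq:closed}, then $Q$ is a dilate of $P$. If $h_PS_P=h_QS_Q$, then $Q=P$.
\end{lemma}

\begin{proof}
Assume equality in \eqref{eq:closed}, and let $M=M_{1/2}$. Since $h_M^2\leq h_Ph_Q$, inequality \eqref{eq:closed} for the pair $(P,M)$ gives $|M|^2\leq|P||Q|$. By Theorem~\ref{thm:quoted}(a) this is an equality, so Theorem~\ref{thm:quoted}(b) applies.

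Suppose that $m\geq2$, and put $F'=F_2\oplus\dots\oplus F_m$. Every boundary point of the direct sum $P$ has an outer normal in $F_1^\perp$ or in $(F')^\perp$. These subspaces are complementary, so $S_P$ splits, contrary to the assumption. Hence $m=1$ and $Q$ is a dilate of $P$.

If $h_PS_P=h_QS_Q$, then $|P|=|Q|$. The left-hand sides of \eqref{eq:closed} for $(P,Q)$ and $(Q,P)$ are then nonnegative and add up to zero. So equality holds, and $Q=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Inequality \eqref{eq:logM} was proved in Section~\ref{Sec2}, and dilates give equality. By Lemmas~\ref{lem:double} and~\ref{lem:nosplit}, $S_{\widetilde K}$ does not split. Lemma~\ref{lem:equality}, applied to $\widetilde K$ and $\widetilde L$, gives the equality case and the uniqueness for $p=0$. The case $p>0$ is Lemma~\ref{lem:positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
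The measure $\nu=\sigma+\cR_\#\sigma$ is origin-symmetric and $\cR$-invariant. For a subspace $W$, put
\[
\delta(W)=\frac{\nu(W\cap\bS^n)}{\nu(\bS^n)}-\frac{\dim W}N.
\]
If $E\in W$, then $\cR W=W$, and \eqref{eq:scc} says that $\delta(W)<0$.

Suppose that $\sigma=V_K$. Then $\nu=h_{\widetilde K}S_{\widetilde K}$, and $\nu$ does not split by Lemma~\ref{lem:nosplit}. Theorem~\ref{thm:quoted}(c) gives \eqref{eq:scc}.

Conversely, assume \eqref{eq:scc}. We first reduce the concentration condition to invariant subspaces; compare \cite{BK22} for reflection groups. An $\cR$-invariant subspace either contains $E$ or lies in $E^\perp$, where $\nu$ has no mass. So $\delta<0$ on all nonzero proper invariant subspaces, while $\delta(\{0\})=\delta(\R^N)=0$. For an arbitrary nonzero proper subspace $W$, the dimension formula gives
\[
2\delta(W)=\delta(W)+\delta(\cR W)\leq\delta(W\cap\cR W)+\delta(W+\cR W).
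\]
Both subspaces on the right are invariant, and at least one of them is nonzero and proper. Indeed, if $\dim W\geq2$, the first contains $W\cap E^\perp\neq\{0\}$. If $\dim W=1$, the second has dimension at most $2<N$. Hence $\delta(W)<0$.

By Theorem~\ref{thm:quoted}(c), $\nu=h_PS_P$ for an origin-symmetric convex body $P$. The body $\cR P$ has the same measure, so $\cR P=P$ by Lemmas~\ref{lem:nosplit} and~\ref{lem:equality}. Let $K=P\cap\{x_{n+1}\geq0\}$. This body is even, and $h_K=h_P$ on $\bS_\theta$. The body $P$ is cut out by its supporting half-spaces with normals in $\bS_\theta\cup\cR\bS_\theta$. For $x_{n+1}\geq0$, the constraints with normals in $\cR\bS_\theta$ follow from the others. Thus $K\in\cK_\theta$ and $\widetilde K=P$. Since the two caps are disjoint, Lemma~\ref{lem:double} gives $V_K=\sigma$. Uniqueness follows from Theorem~\ref{thm:ineq}.
\end{proof}

\section{Non-Uniqueness}\label{Sec5}

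Fix $\theta\in(0,\pi)$ and $p<p_\theta$, and put $\Lambda=N-p>0$. By \eqref{eq:product}, the linearization of \eqref{eq:main} at a solution $h$, in the direction $hu$, is
\[
\Delta_hu+\Lambda u=0,\qquad u_\mu=0.
\]
For closed hypersurfaces, the relation between small eigenvalues of this operator and non-uniqueness was used in \cite{M24}. We do not rely on a variational existence theorem. Instead, we find a path of rotationally symmetric functions along which an eigenvalue crosses $\Lambda$.

Let $\vartheta\in[0,\theta]$ be the angle between $\omega$ and $E$. Let $\cB$ be the convex set of smooth positive functions $\beta$ on $[0,\theta]$ that are constant near $0$ and satisfy $\int_0^\theta\beta(s)\cos s\,ds>0$. For $\beta\in\cB$, define
\begin{equation}\label{eq:profile}
r(\vartheta)=\int_0^\vartheta\beta(s)\cos s\,ds,\qquad
h(\vartheta)=r(\theta)\sin\vartheta+\int_\vartheta^\theta\beta(s)\sin(s-\vartheta)\,ds.
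\end{equation}
Then $h>0$ on $[0,\theta]$. Also $r>0$ on $(0,\theta]$, since $r'$ changes sign only at $\pi/2$ and $r(\theta)>0$. Differentiation gives
\[
h''+h=\beta,\qquad h+h'\cot\vartheta=\frac r{\sin\vartheta},\qquad h'(\theta)=\cot\theta\,h(\theta).
\]
The first two expressions are the eigenvalues of $b[h]$, with multiplicities $1$ and $n-1$. Near the pole, $h$ is an affine function of $\cos\vartheta$. Hence $h\in\cH_\theta$.

On rotationally symmetric functions, the equation $\Delta_hu+\lambda u=0$ becomes
\begin{equation}\label{eq:SL}
(Au')'+\lambda Bu=0,\qquad A=h^2r^{n-1},\quad B=h\beta r^{n-1}.
\end{equation}
With $u$ regular at the pole and $u'(\theta)=0$, its eigenvalues $0=\lambda_0<\lambda_1(\beta)<\lambda_2(\beta)<\cdots$ are simple, and
\begin{equation}\label{eq:Rayleigh}
\lambda_1(\beta)=\inf_u\frac{\int_0^\theta A(u')^2\,d\vartheta}{\min_{c\in\R}\int_0^\theta B(u-c)^2\,d\vartheta},
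\end{equation}
where $u$ ranges over nonconstant Lipschitz functions.

Let $u$ be the regular solution of \eqref{eq:SL} with $u(0)=1$. Write $u=\rho\cos\alpha$ and $-Au'=\rho\sin\alpha$, with $\rho>0$ and $\alpha(0)=0$. At $\vartheta=\theta$ we have $\rho^2\partial_\lambda\alpha=\int_0^\theta Bu^2>0$. So $\alpha(\theta)$ increases with $\lambda$ and equals $j\pi$ at $\lambda_j$. Therefore
\begin{equation}\label{eq:sign}
u'(\theta)<0\ \text{ if }0<\lambda<\lambda_1,\qquad u'(\theta)>0\ \text{ if }\lambda_1<\lambda<\lambda_2.
\end{equation}

Below, a \emph{bump} is a smooth nonnegative function with integral $1$. We first approximate a cone.

\begin{lemma}\label{lem:large}
One has $\sup_{\beta\in\cB}\lambda_1(\beta)=\infty$.
\end{lemma}

\begin{proof}
Let $u$ be an eigenfunction for $\lambda_1$ with $\max|u|=1$. It changes sign, so $\int_0^\theta|u'|\geq1$. Moreover,
\[
A(\vartheta)u'(\vartheta)=-\lambda_1\int_0^\vartheta Bu=\lambda_1\int_\vartheta^\theta Bu.
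\]
Hence
\begin{equation}\label{eq:Hardy}
\frac1{\lambda_1}\leq\int_0^\theta\frac1{A(\vartheta)}\min\Bigl\{\int_0^\vartheta B,\int_\vartheta^\theta B\Bigr\}\,d\vartheta.
\end{equation}

Put $\vartheta_0=\theta/3$ and $\beta=\varepsilon+\chi_\varepsilon$, where $\chi_\varepsilon$ is a bump supported in $(\vartheta_0-\varepsilon,\vartheta_0+\varepsilon)$. For small $\varepsilon>0$ we have $\beta\in\cB$. As $\varepsilon\to0$, the function $h$ converges uniformly to
\[
\cos\vartheta_0\sin\vartheta+\sin\bigl(\max\{\vartheta_0-\vartheta,0\}\bigr),
\]
which is positive on $[0,\theta]$. Thus $C^{-1}\leq h\leq C$. Here and below, $C$ is independent of $\varepsilon$.

On $[0,\vartheta_0+\varepsilon]$ we have $\beta\leq Cr'$, so $\int_0^\vartheta B\leq Cr^n$ and the integrand in \eqref{eq:Hardy} is at most $Cr$. Now $r\leq\varepsilon$ on $[0,\vartheta_0-\varepsilon]$, and $r\leq C$ on the remaining interval of length $2\varepsilon$. On $[\vartheta_0+\varepsilon,\theta]$ we have $A\geq C^{-1}$ and $B\leq C\varepsilon$. So \eqref{eq:Hardy} gives $1/\lambda_1\leq C\varepsilon$.
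\end{proof}

Next we approximate a truncated cone with top radius $1$ and base radius $t$.

\begin{lemma}\label{lem:small}
One has $\inf_{\beta\in\cB}\lambda_1(\beta)\leq N-p_\theta$.
\end{lemma}

\begin{proof}
Choose $l>0$ with $t:=1+l\cos\theta>0$. Let $\beta=\varepsilon+\chi_\varepsilon^0+l\chi_\varepsilon^1$, where $\chi_\varepsilon^0$ and $\chi_\varepsilon^1$ are bumps supported in $(\varepsilon,2\varepsilon)$ and $(\theta-2\varepsilon,\theta-\varepsilon)$. Then $\beta\in\cB$ for small $\varepsilon$.

As $\varepsilon\to0$, the function $r$ stays bounded and tends to $1$ on $(0,\theta)$. By \eqref{eq:profile}, $h$ converges uniformly to the positive function
\[
g(\vartheta)=t\sin\vartheta+l\sin(\theta-\vartheta),\qquad g(0)=l\sin\theta,\quad g(\theta)=t\sin\theta.
\]
Taking a primitive of $\beta$ as the variable on the support of each bump, we see that $B\,d\vartheta$ converges weakly to $m_0\delta_0+m_1\delta_\theta$, where
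\begin{align*}
m_0&=g(0)\int_0^1s^{n-1}\,ds=\frac{l\sin\theta}n,\\
m_1&=g(\theta)\int_0^l(1+s\cos\theta)^{n-1}\,ds=\frac{lt\sin\theta}n\,(1+t+\dots+t^{n-1}).
\end{align*}

Test \eqref{eq:Rayleigh} with $u(\vartheta)=\int_0^\vartheta g^{-2}$. Since $(\sin\vartheta/g)'=g(0)/g^2$, we have $u(\theta)=1/(lt\sin\theta)$. The numerator tends to $u(\theta)$, and the denominator tends to $u(\theta)^2m_0m_1/(m_0+m_1)$. Hence
\[
\inf_{\cB}\lambda_1\leq lt\sin\theta\Bigl(\frac1{m_0}+\frac1{m_1}\Bigr)=nt+\frac n{1+t+\dots+t^{n-1}}.
\]
As $l\to0$ we have $t\to1$, and the right-hand side tends to $n+1$. If $\theta>\pi/2$, we may instead let $l\uparrow1/|\cos\theta|$. Then $t\to0$, and the right-hand side tends to $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
\emph{Step 1: the path.} Since $\Lambda>N-p_\theta$, Lemmas~\ref{lem:large} and~\ref{lem:small} provide $\beta_0,\beta_1\in\cB$ with $\lambda_1(\beta_1)<\Lambda<\lambda_1(\beta_0)$. For $s\in[0,1]$, let $\beta_s=(1-s)\beta_0+s\beta_1$, let $h_s$ be given by \eqref{eq:profile}, and put
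\[
f_s=h_s^{1-p}\det b[h_s],\qquad a_s=h_s(0).
\]
Then $h_s$ solves \eqref{eq:main} with the smooth positive rotationally symmetric datum $f_s$.

The eigenvalues depend continuously on $s$. At $s_*=\inf\{s:\lambda_1(\beta_s)<\Lambda\}$ we have $\lambda_1=\Lambda<\lambda_2$. So some $s_1$ near $s_*$ satisfies
\begin{equation}\label{eq:cross}
\lambda_1(\beta_{s_1})<\Lambda<\lambda_2(\beta_{s_1}).
\end{equation}

\emph{Step 2: shooting from the pole.} For $a$ near $a_s$, we solve
\begin{equation}\label{eq:ivp}
(k''+k)(k+k'\cot\vartheta)^{n-1}=f_sk^{p-1},\qquad k(0)=a,\quad k'(0)=0.
\end{equation}
On $[0,\theta/3]$, put $y=\tan^2\vartheta$, $k=\cos\vartheta\,H(y)$ and $G_s(y)=f_s\cos^{N+p}\vartheta$. The function $G_s$ is positive and smooth in $(s,y)$. The quantity $r_k=k\sin\vartheta+k'\cos\vartheta$ equals $2\tan\vartheta\,H_y$, and \eqref{eq:ivp} says that
\[
(r_k^n)'=nf_sk^{p-1}\sin^{n-1}\vartheta\cos\vartheta.
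\]
For solutions with $b[k]>0$, this is equivalent to
\begin{equation}\label{eq:Volterra}
H(y)=a+\frac12\int_0^y\Bigl(n\int_0^1\tau^{n-1}G_s(\tau^2z)H(\tau^2z)^{p-1}\,d\tau\Bigr)^{1/n}dz.
\end{equation}

The right-hand side of \eqref{eq:Volterra} depends smoothly on $(a,s)$ and on the positive continuous function $H$. Its derivative $T$ with respect to $H$ satisfies
\[
|T\varphi(y)|\leq C\int_0^y\max_{[0,z]}|\varphi|\,dz.
\]
So $T$ has spectral radius zero and $I-T$ is invertible. The same bound for differences, together with Gronwall's lemma, shows that positive solutions of \eqref{eq:Volterra} are unique. By the implicit function theorem, \eqref{eq:Volterra} is solvable for $a$ near $a_s$, with smooth dependence on $(a,s)$. Repeated differentiation of \eqref{eq:Volterra} shows that $H$ is smooth in $y$, so $k$ is smooth at the pole. On $[\theta/3,\theta]$, equation \eqref{eq:ivp} is a regular ordinary differential equation near $h_s$.

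By compactness of $[0,1]$, there is thus $\delta>0$ with the following property. For $s\in[0,1]$ and $|a-a_s|\leq\delta$, problem \eqref{eq:ivp} has a smooth positive solution $k_{a,s}$ on $\bS_\theta$ with $b[k_{a,s}]>0$. It depends smoothly on $(a,s)$, and $k_{a_s,s}=h_s$.

Define
\[
Z(a,s)=k_{a,s}'(\theta)-\cot\theta\,k_{a,s}(\theta).
\]
Every zero of $Z(\cdot,s)$ gives a solution of \eqref{eq:main} with datum $f_s$, and $Z(a_s,s)=0$. At $a=a_s$ we have $\partial_ak_{a,s}=h_su_s/a_s$, where $u_s$ is the regular solution of \eqref{eq:SL} for $\beta=\beta_s$ and $\lambda=\Lambda$ with $u_s(0)=1$. Hence
\[
\partial_aZ(a_s,s)=\frac{h_s(\theta)}{a_s}\,u_s'(\theta).
\]
By \eqref{eq:sign} and \eqref{eq:cross}, this derivative is negative for $s=0$ and positive for $s=s_1$.

\emph{Step 3: a second solution.} Suppose that $Z$ has no zero on the connected set
\[
\{(a,s):0\leq s\leq s_1,\ a_s<a\leq a_s+\delta\}.
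\]
Then $Z$ has one sign there. However, by Step 2, $Z(a,0)<0$ for $a$ slightly larger than $a_0$, while $Z(a,s_1)>0$ for $a$ slightly larger than $a_{s_1}$. This is a contradiction.

Hence $Z(a,s)=0$ for some $s$ and some $a>a_s$. The functions $h_s$ and $k_{a,s}$ are then distinct rotationally symmetric solutions of \eqref{eq:main} with $f=f_s$.
\end{proof}

\end{document}
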